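\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sh}{\mathsf S}
\newcommand{\wh}{\widehat}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\bf Likelihood inference in EGARCH$(p,q)$ models\\ without uniform invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
We consider the maximum likelihood estimator (MLE) in Nelson's EGARCH$(p,q)$ model, with generalized error innovations and possibly with covariates. Its consistency and asymptotic normality have been assumed in applications since 1991. The known proofs concern the order $(1,1)$ and require a uniform invertibility condition, which excludes persistent or strongly asymmetric volatility. We remove this condition, at every order. The MLE computed on any compact subset of an explicit region is strongly consistent. It is asymptotically normal at interior points, and its limit at a boundary point is a projected Gaussian vector. Among stationary models, the region is exactly the one where the Fisher information per observation is finite. No sign restriction is needed when the initial state is estimated together with the parameter. For innovations of unknown law, we obtain similar results for the Gaussian quasi likelihood maximized on a fine grid.

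\section{Introduction}
The exponential GARCH model of Nelson (1991) is a standard description of asymmetric volatility. Since it acts on the logarithm of the conditional variance, its coefficients may have any sign. Let $(\xi_t,X_t)_{t\in\mathbb Z}$ be stationary and ergodic, where $X_t$ is a vector of covariates, possibly absent. Put $\F_t=\sigma((\xi_j,X_j),\,j\le t)$ and assume that $\xi_t$ is independent of $\F_{t-1}$.

\medskip
\noindent\textbf{Class} EGARCH-X$(p,q)$: for $p,q\ge1$, the process $(Y_t)$ satisfies
\begin{equation}\label{model}
Y_t=e^{h_t/2}\xi_t,\qquad h_t=\omega+\sum_{j=1}^p\beta_jh_{t-j}+\sum_{i=1}^q\big(\gamma_i\xi_{t-i}+\delta_i|\xi_{t-i}|\big)+\pi'X_{t-1}.
\end{equation}
Except in Section 3, $\xi_t$ has the generalized error density $f_\nu(z)=c_1(\nu)\exp(-c_2(\nu)|z|^\nu)$, $\nu>0$, with unit variance. This is Nelson's choice, and $\nu=2$ is the Gaussian case. We write $\phi=(\omega,\beta,\gamma,\delta,\pi)$ and $\theta=(\phi,\nu)\in\R^d$. The true value is $\theta^*$.

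\medskip
Nelson took the consistency and the asymptotic normality of the MLE as an assumption. The difficulty is that $h_t$ must be rebuilt from the data by a nonlinear recursion, the filter, which can be unstable. Straumann and Mikosch (2006) developed a theory for filters that contract uniformly in the parameter. To our knowledge, the best result for (\ref{model}) is that of Wintenberger (2013). For $p=q=1$, he proved that the Gaussian quasi-maximum likelihood estimator (QMLE) is consistent on compact sets on which
\begin{equation}\label{inv}
\delta_1\ge|\gamma_1|\quad\text{and}\quad \E\log\max\Big\{\beta_1,\ \tfrac12(\gamma_1Y_0+\delta_1|Y_0|)e^{-\omega/(2(1-\beta_1))}-\beta_1\Big\}<0 .
\end{equation}
Under further moment conditions, he obtained asymptotic normality for an estimator constrained by the empirical version of (\ref{inv}). Blasques {\it et al.} (2018) extended this approach to other observation-driven models. Sorokin (2011) showed that invertibility can fail. Martinet and McAleer (2018) discussed invertibility at higher orders and stressed the lack of an asymptotic theory. Other estimators avoid the filter; see Zaffaroni (2009) and Hafner and Linton (2017).

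\medskip
A related work is that of Diop and Kengne (2021) on causal processes with covariates. They obtain stability from a contraction in $L^r$ for a weighted norm, so that only the feedback of the process on itself is restricted, whatever the size of the exogenous input. They then identify the limit of the estimator as a projection on a cone. Their analysis of the likelihood still needs Lipschitz bounds that are uniform in $\theta$, and (\ref{model}) does not satisfy them. Here, a similar stability property holds for the filter. After a change of measure, the filter run at a wrong parameter has i.i.d.\ residuals, and its linearization contracts in $L^2$ for a weighted norm. The true volatility and the covariates play no part in this contraction. The main new step is to make this observation uniform in $\theta$, by means of a branching family of approximate filters (Lemma \ref{global}).

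\medskip
The contributions are the following.
\begin{enumerate}
\item[(i)] \textbf{Consistency}. The exact MLE is strongly consistent on every compact subset of the region $\mathcal D$ defined in (\ref{D}), for all $p$ and $q$.
\item[(ii)] \textbf{Asymptotic distribution}. We obtain the limit law, in the interior and on the boundary of the parameter set, and an iterated logarithm bound.
\item[(iii)] \textbf{Sharpness}. Outside $\mathcal D$, the Fisher information per observation is infinite.
\item[(iv)] \textbf{Unknown innovation law}. The QMLE computed on a fine grid is consistent and asymptotically normal under stability conditions at the true parameter only.
\end{enumerate}
Section 2 states the results on the MLE and Section 3 those on the QMLE. Examples are given in Section 4 and concluding remarks in Section 5. All proofs are in Section 6.

\section{Assumptions and inference}
\subsection{Assumptions}
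We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_r$ for the $L^r$ norm. Let $k=\max(p,q)$, and regard $\beta,\gamma,\delta$ as vectors of $\R^k$, completed with zeros. Let $e_1,\dots,e_k$ be the canonical basis and $\Sh$ the shift: $\Sh e_1=0$ and $\Sh e_i=e_{i-1}$ for $i\geq2$. Define
\[
\Psi_{t,\theta}(x)=\Sh x+\beta\,e_1'x+(\gamma Y_t+\delta|Y_t|)\exp(-e_1'x/2)+(\omega+\pi'X_t)e_1,\qquad x\in\R^k .
\]
Then (\ref{model}) reads $h_t=e_1'x_t$ with $x_{t+1}=\Psi_{t,\theta^*}(x_t)$. The filter started at $s\in\R^k$ is
\[
\wh x_1=s,\qquad \wh x_{t+1}=\Psi_{t,\theta}(\wh x_t),\qquad \wh h_t=e_1'\wh x_t,\qquad \wh\xi_t=Y_te^{-\wh h_t/2}.
\]
These quantities depend on $(\theta,s)$. The Jacobian of $\Psi_{t,\theta}$ at $\wh x_t$ is $A_\theta(\wh\xi_t)$, where
\[
A_\theta(z)=\Sh+\big(\beta-\tfrac12\gamma z-\tfrac12\delta|z|\big)e_1' .
\]
With $\rho$ denoting the spectral radius, set
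\begin{equation}\label{D}
\mathcal D=\Big\{\theta:\ \rho\Big(\int A_\theta(z)\otimes A_\theta(z)\,f_\nu(z)\,dz\Big)<1\Big\}.
\end{equation}
This set depends neither on the data nor on $\theta^*$, and it does not restrict $\omega$ or $\pi$. Let $\Theta$ be the parameter set and $\mathcal S\subset\R^k$ a non-empty closed set of initial states. Let $U_t$ be the vector of regressors in (\ref{model}), so that $h_t={\phi^*}'U_t$.
\begin{enumerate}
\item[(\textbf{A0}):] $1-\sum_j\beta^*_jz^j\neq0$ for $|z|\le1$, $(x_t)$ is the stationary solution, and $\E\|X_0\|^r<\infty$ for some $r>2$.
\item[(\textbf{A1}):] $\Theta$ is a compact subset of $\mathcal D$ containing $\theta^*$.
\item[(\textbf{A2}):] $\E[U_0U_0']$ is positive definite.
\item[(\textbf{A3}):] almost surely, there exists $s^\circ\in\mathcal S$ such that $\wh x_t(\theta^*,s^\circ)-x_t\to0$.
\end{enumerate}
Under (\textbf{A0}), $x_t$ is $\F_{t-1}$-measurable and belongs to $L^r$. Assumption (\textbf{A2}) is the usual identifiability condition; see Section 4. \emph{Assumption (\textbf{A3}) always holds when $\mathcal S=\R^k$}, with $s^\circ=x_1$. The next proposition allows one to fix the initial state instead.

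\begin{prop}\label{start}
Under (\textbf{A0}) and (\textbf{A1}), assumption (\textbf{A3}) holds for every $\mathcal S$, in particular for any single point, in each of the following cases:
\begin{enumerate}
\item[(a)] $\beta_j^*\ge0$ and $\delta_i^*\ge|\gamma_i^*|$ for all $i,j$;
\item[(b)] $p=q=1$, $\beta_1^*\ge0$ and $P(\gamma_1^*\xi_0+\delta_1^*|\xi_0|>0)>0$.
\end{enumerate}
\end{prop}

\subsection{Inference and test of the parameters}
The log-likelihood and the MLE are
\[
\wh L_n(\theta,s)=\sum_{t=1}^n\Lambda(\wh h_t,\nu;Y_t),\quad \Lambda(u,\nu;z)=\log f_\nu(ze^{-u/2})-\frac u2,\qquad (\wh\theta_n,\wh s_n)\in\underset{\Theta\times\mathcal S}{\text{argmax}}\ \wh L_n .
\]
The maximum is attained for $n\ge k$ (see Section 6.1), and any measurable maximizer may be used.

\begin{thm}\label{cons}
Under (\textbf{A0})--(\textbf{A3}), $\wh\theta_n\to\theta^*$ a.s. More precisely, $\|\wh\theta_n-\theta^*\|=O(\sqrt{\log n/n})$ a.s.
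\end{thm}

Put $A_t=A_{\theta^*}(\xi_t)$, let $V_t=\partial_\phi\Psi_{t,\theta}(x_t)$, which does not depend on $\theta$, and let
\[
D_t=\sum_{j<t}A_{t-1}\cdots A_{j+1}V_j,\qquad M_t=\begin{pmatrix}e_1'D_t&0\\0&1\end{pmatrix},\qquad J=\E[M_0'\,\mathcal I\,M_0].
\]
Here $\mathcal I$ is the covariance matrix of $\nabla\Lambda(0,\nu^*;\xi_0)$, and $\nabla$ is the gradient in $(u,\nu)$. We shall see that $D_t\in L^2$ and that $J$ is positive definite. Constraints on the parameter are described as in Chernoff (1954).
\begin{enumerate}
\item[(\textbf{A4}):] there is a closed convex cone $\mathcal C$ such that $\text{dist}(\theta-\theta^*,\mathcal C)=o(\|\theta-\theta^*\|)$ as $\theta\to\theta^*$ in $\Theta$, and $\text{dist}(\theta^*+v,\Theta)=o(\|v\|)$ as $v\to0$ in $\mathcal C$.
\end{enumerate}
Let $Z^{\mathcal C}$ be the projection of $Z$ on $\mathcal C$ for the norm $\|v\|_J^2=v'Jv$. At an interior point, $\mathcal C=\R^d$ and $Z^{\mathcal C}=Z$. A known shape, for instance $\nu=2$, is covered by fixing this coordinate in $\Theta$.

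\begin{thm}\label{norm}
Under (\textbf{A0})--(\textbf{A3}), almost surely,
\[
\wh\theta_n-\theta^*=O\Big(\sqrt{\tfrac{\log\log n}{n}}\Big),\qquad \wh h_n(\wh\theta_n,\wh s_n)-h_n\to0,\qquad \wh J_n:=-\tfrac1n\partial^2_\theta\wh L_n(\wh\theta_n,\wh s_n)\to J .
\]
If (\textbf{A4}) also holds, then $\sqrt n(\wh\theta_n-\theta^*)$ converges in distribution to $Z^{\mathcal C}$, where $Z\sim\mathcal N_d(0,J^{-1})$.
\end{thm}

Consequently, under a hypothesis $\Gamma\theta^*=\vartheta_0$ with $\Gamma$ of full row rank, the Wald statistic built from $\wh J_n$ converges in distribution to $(\Gamma Z^{\mathcal C})'(\Gamma J^{-1}\Gamma')^{-1}\Gamma Z^{\mathcal C}$. At an interior point this is a chi-square variable, which justifies the usual tests of asymmetry and of the relevance of the covariates.

\medskip
The region $\mathcal D$ is the largest one on which a result of this form can hold. For $p=q=1$, the moment condition in (\ref{D}) and its role in the asymptotic covariance already appear in Wintenberger (2013), where it is imposed in addition to (\ref{inv}).

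\begin{prop}\label{sharp}
Assume (\textbf{A0}) and $\theta^*\notin\mathcal D$. Then $n^{-1}\E\big[(\partial_{\gamma_1}\wh L_n(\theta^*,x_1))^2\big]\to\infty$.
\end{prop}

\section{Quasi likelihood inference}
In this section the law of $\xi_0$ is unknown, $\E\xi_0^2=1$, $\theta=\phi$ and $\Lambda(u;z)=-(u+z^2e^{-u})/2$. Let $\Theta$ be \emph{any} compact set containing $\theta^*$. Let $\Theta_n\subset\Theta$ be a deterministic $1/n$-net whose cardinality is at most polynomial in $n$. For a fixed $s$, let $\widetilde\theta_n$ maximize $\wh L_n(\cdot,s)$ on $\Theta_n$. Thus the parameter is searched with $O(\log n)$ digits.

\begin{thm}\label{qmle}
Let $2<\kappa\le r$ satisfy $1/r+1/\kappa<1/2$. Assume (\textbf{A0}) with this $r$, (\textbf{A2}), and (\textbf{A3}) with $\mathcal S=\{s\}$. Assume also that
\[
\E|\xi_0|^r<\infty,\qquad \E|\xi_0|^{-c}<\infty\ \text{ for some }c>0,\qquad \E\|A_j\cdots A_1\|^\kappa<1\ \text{ for some }j\ge1 .
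\]
Then $\widetilde\theta_n\to\theta^*$ a.s. Under (\textbf{A4}), $\sqrt n(\widetilde\theta_n-\theta^*)$ converges in distribution to $Z^{\mathcal C}$, where now $J=\E[D_0'e_1e_1'D_0]$ and $Z\sim\mathcal N(0,(\E\xi_0^4-1)J^{-1})$.
\end{thm}

If $\xi_0$ and $X_0$ have moments of all orders, $\kappa$ can be taken close to $2$, and the condition on the products reduces to $\rho(\E[A_0\otimes A_0])<1$. Proposition \ref{start} remains valid in this setting, with the same proof, provided that $0$ lies in the support of $\xi_0$.

\section{Some examples}
\subsection{Gaussian EGARCH$(1,1)$ models}
Here the condition defining $\mathcal D$ is
\begin{equation}\label{D11}
\beta^2-\beta\delta\sqrt{2/\pi}+(\gamma^2+\delta^2)/4<1 .
\end{equation}
For $(\beta,\gamma,\delta)=(0.98,-0.15,0.12)$ the left-hand side is less than $0.88$, while (\ref{inv}) fails because $|\gamma|>\delta$.

Persistence alone also violates (\ref{inv}). Let $\delta>|\gamma|$ and $W=\gamma\xi_0+\delta|\xi_0|$. Since $\max(\beta,x-\beta)\ge x/2$, the expectation in (\ref{inv}), taken at the true parameter, is at least
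\[
\E\log(W/4)+\frac{\E W}{2(1-\beta)},
\]
which tends to infinity as $\beta\to1$. For $(0.98,-0.1,0.2)$ it exceeds $0.2$, whereas the left-hand side of (\ref{D11}) is less than $0.82$. In both examples, Theorems \ref{cons} and \ref{norm} apply with any fixed initial value.

\subsection{Higher orders and constraints}
Let $\mathcal B(z)=1-\sum\beta_j^*z^j$, $\mathcal G_1(z)=\sum\gamma_i^*z^i$ and $\mathcal G_2(z)=\sum\delta_i^*z^i$. Suppose that these three polynomials have no common root and that $(\beta_p^*,\gamma_q^*,\delta_q^*)\neq0$. Suppose that the covariates are absent, or independent of $(\xi_t)$ with a non-singular covariance matrix. Then (\textbf{A2}) holds.

Indeed, consider a linear relation between the components of $U_t$. Let $b,g_1,g_2$ be the lag polynomials acting on $h_t,\xi_t,|\xi_t|$; they vanish at $0$. As $(\xi_0,|\xi_0|)$ has a non-singular covariance matrix, $b\mathcal G_i+g_i\mathcal B=0$ for $i=1,2$. Hence $b=g\mathcal B$ and $g_i=-g\mathcal G_i$ for a polynomial $g$ with $g(0)=0$. Comparing degrees gives $g=0$, and the remaining coefficients then vanish too.

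Nelson's constraint $(\gamma_i,\delta_i)=\psi_i(\gamma_1,\delta_1)$ defines a smooth submanifold where $(\gamma_1,\delta_1)\ne0$. At a relative interior point of $\Theta$, the cone $\mathcal C$ is the tangent space and the limit is Gaussian. A binding constraint $\delta_i\ge|\gamma_i|$ gives a polyhedral cone and a non-Gaussian limit.

\section{Summary and conclusion}
The usual likelihood theory holds for EGARCH-X$(p,q)$ models throughout the region where the Fisher information is finite. Membership of this region is checked by computing one spectral radius, and the filter need not be invertible at any parameter other than the true one.

Three questions are not treated. We do not include a conditional mean. We make no claim on the exact MLE when $\Theta$ is not contained in $\mathcal D$. For a misspecified innovation law, our result concerns the maximizer on a grid, and not the maximizer on the continuum.

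\section{Proofs of the main results}
The letters $C$ and $c$ denote positive deterministic constants that may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$, and the words ``for large $n$'', are understood almost surely. Set
\[
\Delta_t=\wh x_t-x_t,\qquad u_t=e_1'\Delta_t,\qquad \ell_n(\theta,s)=\sum_{t=1}^n\big\{\Lambda(u_t,\nu;\xi_t)-\Lambda(0,\nu^*;\xi_t)\big\}.
\]
Then $\ell_n-\wh L_n$ does not depend on $(\theta,s)$.

\subsection{Preliminaries}
\textbf{The density.} Let $\nu$ range over a compact interval of $(0,\infty)$ whose interior contains the values allowed by $\Theta$. From the form of $f_\nu$,
\begin{equation}\label{f1}
\log(|z|f_\nu(z))\le C-\big|\log|z|\big|-c|z|^{c},\qquad \|\nabla\Lambda(u,\nu;z)\|\le C(1+|z|e^{-u/2})^C .
\end{equation}
For $|u|\le1$, the derivatives of orders $1$ to $3$ of $\Lambda(\cdot,\cdot\,;\xi_t)$ are bounded by an integrable variable $\Xi_t=C(1+|\xi_t|)^C\ge1$. Differentiation under the integral gives $\E\nabla\Lambda=0$ and $\E\nabla^2\Lambda=-\mathcal I$ at $(0,\nu^*;\xi_0)$. The matrix $\mathcal I$ is positive definite, because the score for $u$ is non-zero and only the score for $\nu$ contains a term $|z|^\nu\log|z|$.

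The Hellinger affinity satisfies
\begin{equation}\label{f2}
\alpha(u,\nu):=\E\, e^{\{\Lambda(u,\nu;\xi_0)-\Lambda(0,\nu^*;\xi_0)\}/2}\le\exp\big(-c(u^2\wedge1)-c(\nu-\nu^*)^2\big).
\end{equation}
Near $(0,\nu^*)$, this follows from $\mathcal I>0$ and Fatou's lemma, applied to the squared Hellinger distance $2(1-\alpha)$. Elsewhere $\alpha$ is continuous and less than $1$, and it tends to $0$ as $|u|\to\infty$, uniformly in $\nu$.

Since $|\wh\xi_t|=|\xi_t|e^{-u_t/2}$, the first bound in (\ref{f1}) gives
\begin{equation}\label{crude}
\ell_n(\theta,s)\le\sum_{t=1}^n\big\{C-\log(|\xi_t|f_{\nu^*}(\xi_t))\big\}-\sum_{t=1}^n\big\{\big|\log|\wh\xi_t|\big|+c|\wh\xi_t|^c\big\}.
\end{equation}
Moreover $\wh h_t=2\log|Y_t|-2\log|\wh\xi_t|$. For $i\le k$, the difference $e_i's-\wh h_i$ is a linear combination, with bounded coefficients, of $1$ and of $\wh h_j,\wh\xi_j,|\wh\xi_j|,X_j$ for $j<i$. Hence, for $n\ge k$, the upper level sets of $\ell_n$ in $\Theta\times\R^k$ are compact.

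\medskip\noindent
\textbf{Local stability.} Let $w_t=1+|\xi_t|$. For $\varrho>0$ and $j\le t$, define
\[
\Pi_{t,j}=\sup\big\{\|\widetilde A_{t-1}\cdots\widetilde A_j\|:\ \|\widetilde A_i-A_i\|\le\varrho w_i\text{ for all }i\big\},\qquad \Pi_{t,t}=1 .
\]
As $\theta^*\in\mathcal D$, we have $\E\|A_j\cdots A_1\|^2<1$ for some $j$. By dominated convergence, we can fix $\kappa\in(2,r]$ and $\varrho>0$ such that $\E\Pi_{j+1,1}^\kappa<1$. Submultiplicativity and independence then give
\begin{equation}\label{Pi}
\|\Pi_{t,j}\|_\kappa\le C\lambda^{t-j}\quad\text{for all } j\le t\text{ and some }\lambda<1 .
\end{equation}
Choose $\varrho_1\in(0,1]$ such that $\|A_\theta(\xi_te^{-u/2})-A_t\|\le\varrho w_t$ whenever $|u|\le\varrho_1$ and $\|\theta-\theta^*\|\le\varrho_1$.

The sequence $B_t=\sum_{j<t}\Pi_{t,j+1}\|V_j\|$ is stationary. It belongs to $L^\kappa$, since $\Pi_{t,j+1}$ is independent of $\F_j$. In particular $\|D_t\|\le B_t$ is in $L^2$, and $\max_{t\le n}B_t=o(n^{1/\kappa})$. Let $\mathcal V_n$ be the closed ball of $\R^d$ with center $\theta^*$ and radius $n^{-1/\kappa}$. Then
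\[
\eta_n(\theta):=\|\theta-\theta^*\|\big(1+\max_{1\le t\le n}B_t\big)\to0\quad\text{uniformly on }\mathcal V_n .
\]
Put $K_m=\sum_{t\ge m}\Pi_{t,m}\Xi_t$, which is finite. Call a time $m\ge1$ \emph{good} if
\[
K_m+\sum_{i=1}^k(w_{m-i}+\|V_{m-i}\|)\le K .
\]
The constant $K$ is chosen so that this event has positive probability. By ergodicity, good times have a positive density. With $\varrho_2=\varrho_1/(2K)$, we say that $(\theta,s)$ is \emph{captured at $m$} if $m$ is good and $\|\Delta_m(\theta,s)\|\le\varrho_2$.

\begin{lem}\label{local}
For large $n$, the following holds for all $\theta\in\mathcal V_n$, all $s,\bar s\in\R^k$ and all good $m\le n$.
\begin{enumerate}
\item[(i)] If $(\theta,s)$ is captured at $m$, then $\|\Delta_t\|\le\varrho_2\Pi_{t,m}+\eta_n(\theta)\le\varrho_1$ for $m\le t\le n$.
\item[(ii)] If $\|\Delta_t\|\le\varrho_1$ for $m\le t\le n$, both at $(\theta,s)$ and at $(\theta,\bar s)$, then the values of $\ell_n-\ell_{m-1}$ at these two points differ by at most $2K$.
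\item[(iii)] If $m>k$ and $(\theta,s)$ is not captured at $m$, then $\sum_{i=1}^k(u_{m-i}^2\wedge1)\ge c$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{local}.}
Since $\Psi_{t,\theta}$ is affine in $\phi$,
\begin{equation}\label{err}
\Delta_{t+1}=\widetilde A_t\Delta_t+V_t(\phi-\phi^*),\qquad \widetilde A_t=\int_0^1A_\theta(\xi_te^{-\tau u_t/2})\,d\tau .
\end{equation}
As long as the error stays below $\varrho_1$, this gives $\|\Delta_t\|\le\Pi_{t,m}\|\Delta_m\|+\|\theta-\theta^*\|B_t$. Part (i) follows by induction, because $\Pi_{t,m}\le K_m\le K$ and $\eta_n\le\varrho_1/2$.

In (ii), the same mean value formula shows that the two filters differ by at most $2\varrho_1\Pi_{t,m}$ at time $t$. Multiply by $\Xi_t$ and sum over $t$.

For (iii), we may assume that $\bar u=\max_{1\le i\le k}|u_{m-i}|\le1$. Write $\widetilde A_t\Delta_t=\Sh\Delta_t+u_t\widetilde A_te_1$ and iterate (\ref{err}) $k$ times. As $\Sh^k=0$, we get $\varrho_2<\|\Delta_m\|\le CK(\bar u+n^{-1/\kappa})$. Hence $\bar u\geq c$. \fin

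\subsection{Proof of Proposition \ref{start}}
At $\theta^*$, the error is the Markov chain
\[
\Delta_{t+1}=\mathsf B\Delta_t+W_t(e^{-u_t/2}-1),\qquad \mathsf B=\Sh+\beta^*e_1',\quad W_t=\gamma^*\xi_t+\delta^*|\xi_t| .
\]
Here $\rho(\mathsf B)<1$ by (\textbf{A0}). Since $\Delta_1$ is $\F_0$-measurable, we may take it to be deterministic. Let $g(x)$ be the probability that the chain started at $x$ converges to $0$.

By (\ref{err}), $g(x)\ge P(K_1\le K)>0$ for $\|x\|\le\varrho_2$. From any bounded set, a fixed number of sufficiently small innovations leads to this ball. Thus $g$ is bounded away from zero on bounded sets. By L\'evy's zero-one law, $g(\Delta_t)$ converges to the indicator of $\{\Delta_t\to0\}$. It is therefore enough to show that $\liminf\|\Delta_t\|<\infty$ a.s., or that $\inf g>0$.

\medskip
(a) The entries of $\mathsf B$ and $W_t$ are non-negative, so $\Delta_{t+1}\ge\mathsf B\Delta_t-W_t$ componentwise. Hence the negative part of $u_t$ is bounded in $L^2$. So is $\log^+b_t$, where $b_t=\|W_t(e^{-u_t/2}-1)\|$. For $R>1$ and $\varepsilon>0$, Chebyshev's inequality gives
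\[
P\big(b_j>Re^{\varepsilon(t-j)}\text{ for some }1\le j<t\big)\le C\sum_{i\ge1}(\log R+\varepsilon i)^{-2}.
\]
Taking $e^\varepsilon\rho(\mathsf B)<1$ shows that $(\Delta_t)$ is tight. Therefore $\liminf\|\Delta_t\|<\infty$ a.s.

\medskip
(b) Write $\beta=\beta_1^*\in[0,1)$ and choose $a>0$ with $P(W_0\ge a)>0$. From $x<0$, on the event $\{W_0\ge a\}$, the next state is at least $x+a(e^{-x/2}-1)\ge-C$. It remains to bound $g$ from below on $[0,\infty)$.

Start at $x\ge0$ at time $0$. Up to and including the first time at which the chain is negative,
\[
|\Delta_t-\beta^tx|\le R_t:=\sum_{0\le i<t}\beta^{t-1-i}|W_i|,\qquad \E R_t\le C .
\]
Let $j$ be the first index such that $\beta^jx\le R$. By Markov's inequality, with probability at least $1-C/R$ we have $R_t\le\beta^tx$ for all $t<j$, and $R_j\le R$. On this event $|\Delta_j|\le2R$. Taking $R$ large gives $\inf g>0$. \fin

\subsection{Proof of Theorem \ref{cons}}
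The first lemma shows that contraction in mean square also controls volumes. It relies on the fact that only one column of $A_\theta(z)$ is random.

\begin{lem}\label{det}
Let $\theta\in\Theta$, let $z_1,z_2,\dots$ be i.i.d.\ with density $f_\nu$, and set
\[
\bar G_1=I_k,\qquad \bar G_{i+1}=I_k+A_\theta(z_i)\bar G_iA_\theta(z_i)' .
\]
Then $\E\det\bar G_i\le(C_0i)^k$, where $C_0$ depends only on $\Theta$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{det}.}
Write $A=A_\theta(z_1)$. As $\theta\in\mathcal D$, the equation $Q=I_k+\E[A'QA]$ has a unique solution, given by its Neumann series and continuous in $\theta$. By compactness, $I_k\le Q\le C_0I_k$. For a positive definite matrix $G$ and $y>0$,
\[
\det(yQ^{-1}+AGA')=\det(yQ^{-1})\,\det G\,\det T,\qquad T=G^{-1}+y^{-1}A'QA .
\]
The block $T_{22}$, obtained by deleting the first row and column, is deterministic and positive definite. Therefore
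\[
\det T=(T_{11}-T_{12}T_{22}^{-1}T_{12}')\det T_{22}
\]
is concave in the random entries. Jensen's inequality gives $\E\det T\le\det\E T\le\det(G^{-1}+y^{-1}Q)$, that is,
\[
\E\det(yQ^{-1}+AGA')\le\det(yQ^{-1}+G).
\]
Since $I_k\le C_0Q^{-1}$, we obtain $\E\det(yQ^{-1}+\bar G_{i+1})\le\E\det((y+C_0)Q^{-1}+\bar G_i)$ for all $y\ge0$. By iteration, $\E\det\bar G_i\le\det(C_0iQ^{-1})\le(C_0i)^k$. \fin

The next lemma replaces the uniform law of large numbers. Bounding a likelihood through Hellinger affinities and a covering is classical; see Wong and Shen (1995). Counting orbits by volumes is in the spirit of Ruelle (1978). The covering used here depends on the data and is refined as time goes on.

\begin{lem}\label{global}
Under (\textbf{A0}) and (\textbf{A1}), for large $n$ and simultaneously for all $(\theta,s)\in\Theta\times\R^k$,
\begin{equation}\label{glob}
\ell_n(\theta,s)\le C\log n-c\sum_{t=1}^n(u_t^2\wedge1)-cn(\nu-\nu^*)^2 .
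\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{global}.}
For small $c$ the bound is trivial when $\ell_n<-n$. On the set $\mathcal E_n=\{\ell_n\ge-n\}$, inequality (\ref{crude}), the remarks following it and the ergodic theorem give a constant $b$ such that, for large $n$,
\begin{equation}\label{poly}
\|s\|,\ |\wh h_t|,\ |\wh\xi_t|,\ \|X_t\|\le n^b\qquad(1\le t\le n).
\end{equation}
Let $N=n^{7k+5}$ and $\varepsilon=n^{-a}$, where $a$ is a large constant.

\medskip
\emph{Step 1: a tree of approximate filters.}
Let $\mathbb L=(\varepsilon/\sqrt k)\mathbb Z^k$, and let $\mathbb B$ be the closed unit ball of $\R^k$. A \emph{root} is a pair $(\vartheta,y_1)$, where $\vartheta$ belongs to a minimal $\varepsilon n^{-b-1}$-net of $\Theta$, contained in $\Theta$, and $y_1\in\mathbb L$ satisfies $\|y_1\|\le n^b+1$. The roots are deterministic, and there are at most $n^C$ of them.

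Each root starts a particle $(y_1,G_1)$ with $G_1=I_k$. For a particle $(y_t,G_t)$ at a time $t\le n$, compute
\[
z_t=Y_t\exp(-e_1'y_t/2),\qquad y^+=\Psi_{t,\vartheta}(y_t),\qquad G^+=I_k+A_\vartheta(z_t)G_tA_\vartheta(z_t)' .
\]
For $t<n$, its children are defined as follows.
\begin{itemize}
\item If $\det G^+\le N$, the only child is $(y^+,G^+)$.
\item Otherwise the particle \emph{branches}. Its children are all the pairs $(y,I_k)$ with
\[
y\in\mathbb L\cap\big(y^++2\varepsilon\sqrt n\,(G^+)^{1/2}\mathbb B\big).
\]
\end{itemize}
Since $G^+\ge I_k$, there is at least one child. The lattice cubes centered at the children lie in $y^++3\varepsilon\sqrt n(G^+)^{1/2}\mathbb B$. By comparing volumes, the number of children at a branching is at most
\begin{equation}\label{children}
Cn^{k/2}(\det G^+)^{1/2}.
\end{equation}
Every particle satisfies $G_t\ge I_k$, and hence $\|G_t\|\le\det G_t\le N$.

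\medskip
\emph{Step 2: every relevant filter is close to a path of the tree.}
Let $(\theta,s)\in\mathcal E_n$. Take the nearest net point $\vartheta$ and the nearest lattice point $y_1$. At each branching, follow the lattice point nearest to $\wh x_{t+1}$. We show by induction that this point is a child, and that
\begin{equation}\label{shadow}
\wh x_t-y_t=\sum_{j=\sigma}^t\Phi_{t,j}\epsilon_j\quad\text{with }\|\epsilon_j\|\le\varepsilon,\qquad G_t=\sum_{j=\sigma}^t\Phi_{t,j}\Phi_{t,j}' .
\end{equation}
Here $\Phi_{t,j}=A_\vartheta(z_{t-1})\cdots A_\vartheta(z_j)$, and $\sigma\le t$ is the last time at which the particle was a root or resulted from a branching. The claim is clear for $t=1$.

If (\ref{shadow}) holds at time $t$, then $\wh x_t-y_t\in\varepsilon\sqrt n\,G_t^{1/2}\mathbb B$, so that
\begin{equation}\label{close}
\|\wh x_t-y_t\|\le\varepsilon\sqrt{nN}.
\end{equation}
By (\ref{poly}) and Taylor's formula,
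\[
\wh x_{t+1}-y^+=A_\vartheta(z_t)(\wh x_t-y_t)+\epsilon_{t+1},\qquad \|\epsilon_{t+1}\|\le C\varepsilon/n+Cn^b\varepsilon^2nN\le\varepsilon
\]
for large $a$ and $n$. If there is no branching, this is (\ref{shadow}) at time $t+1$. If there is one, it shows that $\wh x_{t+1}-y^+\in\varepsilon\sqrt n(G^+)^{1/2}\mathbb B$. The nearest lattice point, which lies within $\varepsilon$ of $\wh x_{t+1}$, is then a child, and (\ref{shadow}) holds with $\sigma=t+1$.

Let $\bar\nu$ be the shape coordinate of $\vartheta$. Along a path, set
\[
v_t=e_1'y_t-h_t,\qquad r_t=\exp\{\Lambda(v_t,\bar\nu;\xi_t)-\Lambda(0,\nu^*;\xi_t)\},\qquad R=\prod_{t=1}^nr_t .
\]
For $a$ large enough, (\ref{f1}), (\ref{poly}) and (\ref{close}) give $|\log R-\ell_n(\theta,s)|\le1$ on the path just constructed. The right-hand side of (\ref{glob}) also changes by at most $1$ when $(u_t,\nu)$ is replaced by $(v_t,\bar\nu)$. It thus suffices to prove the analogue of (\ref{glob}) for all paths.

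\medskip
\emph{Step 3: change of measure.}
Fix a root, and draw a path at random by choosing each child uniformly. The auxiliary variables used for these choices are independent of the data and are added to $\F_0$. Then $v_t$ is $\F_{t-1}$-measurable. Let $\mathsf N$ be the product of the numbers of children along the path. For any non-negative function $F$ of the path and the data,
\[
\E\sum_{\rm paths}F=\E[F\mathsf N].
\]
Since $z_t=\xi_te^{-v_t/2}$, a change of variable gives $\E[r_t\varphi(z_t)\mid\F_{t-1}]=\int\varphi f_{\bar\nu}$ for every $\varphi\ge0$. Hence, \emph{under the probability $R\cdot P$, the residuals $z_1,\dots,z_n$ are i.i.d.\ with density $f_{\bar\nu}$}.

The branching times and the bounds (\ref{children}) depend on these residuals only, and the matrix recursion restarts from $I_k$ after each branching. Summing over the number of branchings and over their times, we get $\E[R\,\mathsf N^{3/2}]\le\sum_{j\ge0}\mu^j$, where, by Lemma \ref{det} applied at $\vartheta$,
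\[
\mu=\sum_{i\le n}\E\Big[\big(Cn^{k/2}(\det\bar G_i)^{1/2}\big)^{3/2}\mathbf 1_{\{\det\bar G_i>N\}}\Big]\le Cn^{1+7k/4}N^{-1/4}\le\frac12
\]
for large $n$. Thus $\E[R\,\mathsf N^{3/2}]\le2$.

The variable $\bar R=\prod_{t\le n}\sqrt{r_t}/\alpha(v_t,\bar\nu)$ has mean $1$. Take $F=R^{2/3}\bar R^{1/3}$. By H\"older's inequality,
\[
\E\sum_{\rm paths}F\le\big(\E[R\,\mathsf N^{3/2}]\big)^{2/3}(\E\bar R)^{1/3}\le2 .
\]
Sum over the roots and apply Markov's inequality. With probability at least $1-n^{-2}$, every path satisfies
\[
\log F=\frac56\log R-\frac13\sum_{t=1}^n\log\alpha(v_t,\bar\nu)\le C\log n .
\]
We conclude with (\ref{f2}) and the Borel--Cantelli lemma. \fin

We now prove the theorem. For $t>k$, subtracting (\ref{model}) from the filter gives
\[
(\phi-\phi^*)'U_t=u_t-\sum_{j=1}^p\beta_ju_{t-j}-\sum_{i=1}^q(\gamma_i\xi_{t-i}+\delta_i|\xi_{t-i}|)(e^{-u_{t-i}/2}-1).
\]
By (\textbf{A2}), the matrix $\E[U_0U_0'\mathbf 1_{\{\|U_0\|\le C_1\}}]$ is positive definite for some $C_1$. On $\{\|U_t\|\le C_1\}$ we have
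\[
\big((\phi-\phi^*)'U_t\big)^2\le C\sum_{i=0}^k(u_{t-i}^2\wedge1).
\]
This follows from the previous identity if all the $|u_{t-i}|$ are at most $1$, and from the compactness of $\Theta$ otherwise. By the ergodic theorem, for large $n$ and all $(\theta,s)\in\Theta\times\R^k$,
\begin{equation}\label{ident}
\sum_{t=1}^n(u_t^2\wedge1)\ge cn\|\phi-\phi^*\|^2 .
\end{equation}
By (\textbf{A3}), there is a good time $m_0$ with $\|\Delta_{m_0}(\theta^*,s^\circ)\|\le\varrho_2/2$. Lemma \ref{local}(i) and $K_{m_0}\le K$ then give $\ell_n(\theta^*,s^\circ)=O(1)$. Since $\ell_n(\wh\theta_n,\wh s_n)\ge\ell_n(\theta^*,s^\circ)$, the bounds (\ref{glob}) and (\ref{ident}) yield $n\|\wh\theta_n-\theta^*\|^2=O(\log n)$. \fin

\subsection{Proof of Theorem \ref{norm}}
Since $\kappa>2$, Theorem \ref{cons} shows that $\wh\theta_n\in\mathcal V_n$ for large $n$. We first check that estimating the initial state affects only a bounded initial stretch of the sample.

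\begin{lem}\label{capture}
Almost surely, $(\wh s_n)$ is bounded, and there is a finite time $T$ such that, for large $n$, $(\theta,\wh s_n)$ is captured at $T$ for every $\theta\in\mathcal V_n$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{capture}.}
By continuity, $(\wh\theta_n,s^\circ)$ is captured at $m_0$ for large $n$. By Lemma \ref{local}(i) and the law of large numbers for $(\Xi_t)$, uniformly in $m\le n$,
\begin{equation}\label{ref}
|\ell_m(\wh\theta_n,s^\circ)|\le O(1)+o(1)\,m .
\end{equation}
Good times have a positive density. Lemma \ref{local}(iii), and Lemma \ref{global} at the sample size $m-1$, therefore give a finite $m_1$, not depending on $n$, with the following property. If $m_1\le m\le n+1$ and $(\wh\theta_n,\wh s_n)$ is not captured before $m$, then
\[
\ell_{m-1}(\wh\theta_n,\wh s_n)\le-cm .
\]
For $m=n+1$, this would contradict (\ref{ref}) and maximality. So there is a first capture time $\tau_n\le n$. If $\tau_n\ge\max(m_0,m_1)$, parts (i) and (ii) of Lemma \ref{local} give
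\[
0\le\ell_n(\wh\theta_n,\wh s_n)-\ell_n(\wh\theta_n,s^\circ)\le-c\tau_n+O(1)+o(1)\tau_n+2K .
\]
Hence $(\tau_n)$ is bounded, say by $\bar\tau$.

Choose a good time $T>\max(k,m_0,\bar\tau)$ such that $\Pi_{T,m}\le1/4$ for $1\le m\le\bar\tau$. The same comparison, made at $T$, shows that $\ell_{T-1}(\wh\theta_n,\wh s_n)$ is bounded below. The upper level sets of $\ell_{T-1}$ are compact, so $(\wh s_n)$ is bounded. By Lemma \ref{local}(i), $\|\Delta_T(\wh\theta_n,\wh s_n)\|\le\varrho_2/2$ for large $n$. The lemma follows from the uniform continuity of $\Delta_T$ on compact sets. \fin

\begin{lem}\label{quad}
Almost surely,
\[
\partial_\theta\ell_n(\theta^*,\wh s_n)=\sum_{t=1}^nM_t'\nabla\Lambda(0,\nu^*;\xi_t)+O(1),\qquad \sup_{\theta\in\mathcal V_n}\big\|n^{-1}\partial_\theta^2\ell_n(\theta,\wh s_n)+J\big\|\to0 .
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{quad}.}
Let $\wh D_t$ and $\wh H_t$ be the first two derivatives of $\wh x_t$ in $\phi$, evaluated at $(\theta,\wh s_n)$. With $\wh A_t=A_\theta(\wh\xi_t)$ and $\wh V_t=\partial_\phi\Psi_{t,\theta}(\wh x_t)$,
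\[
\wh D_{t+1}=\wh A_t\wh D_t+\wh V_t,\qquad \wh H_{t+1}=\wh A_t\wh H_t+\wh q_t(\wh D_t).
\]
Here $\wh q_t$ is a polynomial of degree two, whose coefficients are second derivatives of $\Psi_{t,\theta}(x)$ in $(x,\phi)$. Let $q_t$ be the same polynomial at $(x_t,\phi^*)$. Its coefficients are bounded by $Cw_t$, and we put $H_t=\sum_{j<t}A_{t-1}\cdots A_{j+1}q_j(D_j)$.

We use two consequences of (\ref{Pi}).
\begin{itemize}
\item If $(b_t)$ is stationary, predictable and in $L^1$ (resp.\ $L^2$), then so is $\sum_{j<t}\Pi_{t,j+1}w_jb_j$, because the three factors are independent. In particular $H_t\in L^1$.
\item Let $\varsigma_t$ denote any random sequence, not depending on $n$ or $\theta$, that tends to zero exponentially fast a.s. The sequence $\Pi_{t,T}$ is of this type. So are $\sum_{T\le j<t}\Pi_{t,j+1}\varsigma_j$ and the product of $\varsigma_t$ with a stationary sequence having a moment of positive order.
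\end{itemize}
The bounds below are uniform in $\theta\in\mathcal V_n$ and $T\le t\le n$, and we write $\eta=\eta_n(\theta)\le1$. By Lemmas \ref{capture} and \ref{local}(i),
\begin{equation}\label{sync}
\|\Delta_t\|\le\min(\varrho_1,\ \eta+\varsigma_t).
\end{equation}
So the products of the $\wh A_t$ are bounded by the corresponding $\Pi_{t,j}$. Moreover $\wh A_t-A_t$, $\wh V_t-V_t$ and the coefficients of $\wh q_t-q_t$ are bounded by $Cw_t(\eta+\varsigma_t)$. Up to time $T$, all derivatives are bounded, since $(\wh s_n)$ is bounded.

The difference $\wh D_t-D_t$ follows the linear recursion with matrix $\wh A_t$, and its forcing term is bounded by $C\eta w_t(1+\|D_t\|)+\varsigma_t$. Hence
\[
\|\wh D_t-D_t\|\le\eta B^{(1)}_t+\varsigma_t,
\]
where $B^{(1)}$ is stationary, predictable and in $L^2$. The forcing term of $\wh H_t-H_t$ is then bounded by $C\eta w_t\{\|H_t\|+(1+\|D_t\|+B_t^{(1)})^2\}+\varsigma_t$. Hence
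\[
\|\wh H_t-H_t\|\le\eta B^{(2)}_t+\varsigma_t,
\]
where $B^{(2)}$ is stationary, predictable and in $L^1$.

At $\theta=\theta^*$ we have $\eta=0$, and the first assertion follows from the chain rule. For the second one, the Hessian of the $t$-th term of $\ell_n$ differs from
\[
M_t'\nabla^2\Lambda(0,\nu^*;\xi_t)M_t+\partial_u\Lambda(0,\nu^*;\xi_t)\begin{pmatrix}e_1'H_t&0\\0&0\end{pmatrix}
\]
by at most $\eta\,\Xi_tB_t^{(3)}+\varsigma_t$, where $B^{(3)}$ is stationary, predictable and in $L^1$. The displayed sequence is stationary with mean $-J$. The ergodic theorem and $\sup_{\mathcal V_n}\eta_n\to0$ complete the proof. \fin

We check that $J$ is positive definite. If $v=(v_\phi,v_\nu)$ satisfies $v'Jv=0$, then $v_\nu=0$ and $e_1'D_tv_\phi=0$ a.s.\ for all $t$. Iterating $D_{t+1}=A_tD_t+V_t$ gives
\[
e_1'D_t=U_t'+\sum_{i=1}^k(e_i'A_{t-i}e_1)\,e_1'D_{t-i} .
\]
Thus $U_t'v_\phi=0$, and $v_\phi=0$ by (\textbf{A2}).

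The terms $M_t'\nabla\Lambda(0,\nu^*;\xi_t)$ are stationary ergodic martingale differences with covariance $J$. Their sum, divided by $\sqrt n$, converges in distribution to $\mathcal N_d(0,J)$ (Billingsley, 1961) and is $O(\sqrt{\log\log n})$ a.s.\ (Stout, 1970). Hence
\[
Z_n=J^{-1}n^{-1/2}\partial_\theta\ell_n(\theta^*,\wh s_n)
\]
converges in distribution to $Z$ and is $O(\sqrt{\log\log n})$.

We finish with the projection argument of Diop and Kengne (2021); see also Andrews (1999) and Francq and Zako\"ian (2007). By Lemma \ref{quad}, uniformly in $v$ such that $\theta^*+v/\sqrt n\in\mathcal V_n$,
\begin{equation}\label{exp}
\ell_n(\theta^*+v/\sqrt n,\wh s_n)-\ell_n(\theta^*,\wh s_n)=\tfrac12\|Z_n\|_J^2-\tfrac12\|Z_n-v\|_J^2+o(1)\|v\|^2 .
\end{equation}
Let $\wh v_n=\sqrt n(\wh\theta_n-\theta^*)$. Comparison with $v=0$ gives $\|\wh v_n\|_J\le3\|Z_n\|_J$ for large $n$, which is the iterated logarithm bound. The two other almost sure statements follow from (\ref{sync}) and Lemma \ref{quad}.

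In particular $\wh v_n=O_P(1)$. Under (\textbf{A4}), $\wh v_n$ is within $o_P(1)$ of some $\bar v_n\in\mathcal C$, and $Z_n^{\mathcal C}$ is within $o_P(1)$ of $\sqrt n(\Theta-\theta^*)$. Maximality and (\ref{exp}) give $\|Z_n-\bar v_n\|_J^2\le\|Z_n-Z_n^{\mathcal C}\|_J^2+o_P(1)$. Since $\mathcal C$ is convex,
\[
\|\bar v_n-Z_n^{\mathcal C}\|_J^2\le\|Z_n-\bar v_n\|_J^2-\|Z_n-Z_n^{\mathcal C}\|_J^2=o_P(1).
\]
The projection is continuous, so $\wh v_n$ converges in distribution to $Z^{\mathcal C}$. \fin

\subsection{Proof of Proposition \ref{sharp}}
Write $\Phi_j=A_j\cdots A_1$ and $\Phi_0=I_k$. At $(\theta^*,x_1)$,
\[
\partial_{\gamma_1}\wh h_t=\sum_{j=1}^{t-1}e_1'A_{t-1}\cdots A_{j+1}e_1\,\xi_j .
\]
The terms are orthogonal because $\E\xi_j=0$, and the score is a martingale. The quantity in the proposition therefore converges to $\mathcal I_{11}\sum_{j\ge0}\E(e_1'\Phi_je_1)^2$.

Suppose that this series is finite. The vectors $y_j=\Phi_je_1$ satisfy $y_{j+1}=\Sh y_j+(e_1'y_j)A_{j+1}e_1$. As $\Sh^k=0$, it follows that $\E\|y_j\|^2\to0$. For $i\ge2$ we have $A_te_i=e_{i-1}$, so $\Phi_je_i$ has the law of $y_{j-i+1}$. Thus $\E\|\Phi_j\|^2\to0$, and
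\[
(\E[A_1\otimes A_1])^j=\E[\Phi_j\otimes\Phi_j]\to0 .
\]
This means that $\theta^*\in\mathcal D$, a contradiction. \fin

\subsection{Proof of Theorem \ref{qmle}}
The assumptions imply $r>4$, and they give (\ref{Pi}) with the stated $\kappa$. Lemma \ref{local} and (\ref{ident}) hold with the same proofs, taking $\Xi_t=C(1+\xi_t^2)$. By (\textbf{A3}) and continuity, there is a time $m_0$ at which $(\theta,s)$ is captured for all $\theta\in\mathcal V_n$ and all large $n$.

The proof of Lemma \ref{quad} thus applies with $\wh s_n=s$. The score is $\frac12\sum_t(\xi_t^2-1)D_t'e_1+O(1)$, and the normalized Hessian converges to $-J/2$ uniformly on $\mathcal V_n$. In particular $\ell_n=O(1)$ at the point of $\Theta_n$ nearest to $\theta^*$. It remains to show that $\widetilde\theta_n\in\mathcal V_n$ for large $n$.

We have $-2\ell_n=\sum_t\{u_t+\xi_t^2(e^{-u_t}-1)\}$. Let $b_n=n^{2/r}$. For some $C_2$ and large $n$, we have $n^{-C_2}\le\xi_t^2\le b_n$ for all $t\le n$. Choose $C_3$ such that $\chi_t=(e-1)(\xi_t^2\wedge C_3)-1$ has a positive mean, and put
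\[
T_t=\begin{cases}u_t+(\xi_t^2\wedge b_n)(e^{-u_t}-1)&\text{if }u_t\ge-1,\\ (|u_t|\wedge C_2\log n)\,\chi_t&\text{if }u_t<-1 .\end{cases}
\]
The map $u\mapsto u+\xi_t^2(e^{-u}-1)$ decreases on $(-\infty,\log\xi_t^2]$, and $e^x-1\ge(e-1)x$ for $x\ge1$. Hence $-2\ell_n\ge\sum_tT_t$ for large $n$. We claim that, for large $n$,
\begin{equation}\label{mgf}
\E\big[e^{-T_t/b_n}\mid\F_{t-1}\big]\le\exp\big(-c(u_t^2\wedge1)/b_n+C/n\big).
\end{equation}
Suppose first that $u_t\ge-1$. Since $1-\E(\xi_0^2\wedge b_n)\le Cb_n/n$, the conditional mean of $T_t$ is at least $c(u_t^2\wedge1)-Cb_n/n$. Its centered part is bounded by $2b_n$ and has conditional variance at most $C(u_t^2\wedge1)$. The inequality $e^x\le1+x+Cx^2$ for $|x|\le2$ gives (\ref{mgf}). If $u_t<-1$, the same inequality applies, because $\chi_t$ is bounded with a positive mean and $\log n=o(b_n)$.

Apply (\ref{mgf}) successively for $t=n,\dots,1$. Markov's inequality, a union bound over $\Theta_n$ and the Borel--Cantelli lemma give
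\[
\ell_n(\theta,s)\le Cb_n\log n-c\sum_{t=1}^n(u_t^2\wedge1)\qquad\text{for all }\theta\in\Theta_n
\]
and large $n$. Together with (\ref{ident}), this yields $\|\widetilde\theta_n-\theta^*\|^2=O(n^{2/r-1}\log n)=o(n^{-2/\kappa})$. Hence $\widetilde\theta_n$ is strongly consistent and eventually lies in $\mathcal V_n$. Since the mesh of $\sqrt n\,\Theta_n$ tends to zero, the argument following (\ref{exp}) applies, with each comparison point replaced by the nearest grid point. \fin

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item Andrews, D.W.K. (1999). Estimation when a parameter is on a boundary. \emph{Econometrica} 67, 1341--1383.
\item Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} 12, 788--792.
\item Blasques, F., Gorgi, P., Koopman, S.J. and Wintenberger, O. (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. \emph{Electron. J. Stat.} 12, 1019--1052.
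\item Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} 25, 573--578.
\item Diop, M.L. and Kengne, W. (2021). Inference and model selection in general causal time series with exogenous covariates. arXiv:2102.02870.
\item Francq, C. and Zako\"ian, J.-M. (2007). Quasi-maximum likelihood estimation in GARCH processes when some coefficients are equal to zero. \emph{Stochastic Process. Appl.} 117, 1265--1284.
\item Hafner, C.M. and Linton, O. (2017). An almost closed form estimator for the EGARCH model. \emph{Econometric Theory} 33, 1013--1038.
\item Martinet, G.G. and McAleer, M. (2018). On the invertibility of EGARCH$(p,q)$. \emph{Econometric Rev.} 37, 824--849.
\item Nelson, D.B. (1991). Conditional heteroskedasticity in asset returns: a new approach. \emph{Econometrica} 59, 347--370.
\item Ruelle, D. (1978). An inequality for the entropy of differentiable maps. \emph{Bol. Soc. Brasil. Mat.} 9, 83--87.
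\item Sorokin, A. (2011). Non-invertibility in some heteroscedastic models. arXiv preprint.
\item Stout, W.F. (1970). The Hartman--Wintner law of the iterated logarithm for martingales. \emph{Ann. Math. Statist.} 41, 2158--2160.
\item Straumann, D. and Mikosch, T. (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. \emph{Ann. Statist.} 34, 2449--2495.
\item Wintenberger, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. \emph{Scand. J. Stat.} 40, 846--867.
\item Wong, W.H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23, 339--362.
\item Zaffaroni, P. (2009). Whittle estimation of EGARCH and other exponential volatility models. \emph{J. Econometrics} 151, 190--200.
\end{list}
\end{document}
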